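# Whitehead torsion and fibering by handle exchange

Claude

*Autonomous unpublished manuscript*

## Abstract

Steimle attached two torsion obstructions to the problem of deforming a map $f\colon M\to B$ of closed smooth manifolds into a fibre bundle. By reduction to Farrell's fibering theorem, he showed that they are complete when $B=S^1$ and $\dim M\ge 6$. We give a short proof of these results that does not use Farrell's theorem. The fibre is obtained from an arbitrary hypersurface by a sequence of handle exchanges, read off from a chain complex over a twisted polynomial ring.

*Mathematics Subject Classification:* 19J10, 55R15, 57R19.

## Introduction

Browder and Levine [BL] asked when a map from a closed manifold to the circle is homotopic to a smooth fibre bundle, and answered the question for simply connected fibres. Farrell [F1] solved the general case in dimensions at least six by means of two successive obstructions. We write them $c(f)$ and $\tau_{\mathrm F}(f)$. Siebenmann [Si] and Farrell [F2] combined them into one Whitehead torsion. Steimle [St] defined obstructions over an arbitrary base; see also [FLS]. His results are the following.

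**Theorem A.** *Let $f\colon M\to B$ be a map of closed connected smooth manifolds whose homotopy fibre $F$ has the homotopy type of a finite CW complex. Put $\pi=\pi_1M$. There is an element $\theta(f)\in H^1(B;\operatorname{Wh}(\pi))$. If $\theta(f)=0$, and if either $\chi(B)=0$ or the map $\operatorname{Wh}(\pi F)\to\operatorname{Wh}(\pi)$ is zero, there is also an element $\tau(f)\in\operatorname{Wh}(\pi)$. Both depend only on the homotopy class of $f$, and both vanish for smooth fibre bundles.*

Here $\operatorname{Wh}(\pi F)$ is the sum of the Whitehead groups of the components of $F$.

**Theorem B.** *Let $M$ be a closed connected smooth manifold of dimension $n\ge6$. Let $f\colon M\to S^1$ be surjective on fundamental groups, and let $X$ be the associated infinite cyclic cover. The following are equivalent.*

1. *$F$ has finite homotopy type, $\theta(f)=0$ and $\tau(f)=0$.*
2. *$X$ has finite homotopy type, $c(f)=0$ and $\tau_{\mathrm F}(f)=0$.*
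3. *$f$ is homotopic to a smooth fibre bundle.*

The proofs of Theorem B in [St] and [FLS] compare the obstructions with Farrell's and then invoke his theorem. The classical proofs of that theorem use Nil groups or the theory of ends, together with the Farrell–Hsiang formula [FH]. A second approach, due to Latour [La], Pajitnov [Pa] and Schütz [Sch], constructs the Novikov complex of a gradient flow, determines its simple homotopy type, and realizes algebraic operations on it approximately. We need none of these tools. Our geometric input is the $s$-cobordism theorem and the handle moves from its proof. Farrell's work enters only to give meaning to condition (2).

The idea is as follows. Cut $X$ along a hypersurface, and let $s$ be the deck transformation that moves the lower half into itself. Condition (1) provides a finite chain complex $D$ of free modules over a polynomial ring in $s$. Modulo $s$, it describes $M$ cut open along the hypersurface. After inverting $s$, it is acyclic with zero torsion. Dividing a basis element of $D$ by $s$ corresponds to pushing the hypersurface across one handle. Working upwards through the degrees, such divisions make $D$ elementary, and the cut manifold is then an $s$-cobordism. Since the bases are kept throughout, no secondary obstruction arises.

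Several ingredients are old. Handle exchange comes from [BL] and [F1]. Rescaling a chain map to preserve polynomial subcomplexes is the algebraic transversality of Waldhausen; see [Ra]. The closest earlier strategy is the realization of algebraic operations in [La], [Pa] and [Sch], and $D$ plays the part of their Novikov complex. The simplification lies in the exact polynomial model and the single induction of Sections 4.3 and 4.4. For Theorem A we follow the outline of [St], but use open cells, which removes its long comparison of characteristic maps.

Chapter 1 fixes conventions. Chapters 2 and 3 prove Theorem A, and Chapter 4 proves Theorem B.

## 1. Whitehead torsion

A *based complex* is a finite complex of finitely generated free left modules with chosen bases. It is *elementary* if it is a direct sum of identity maps between rank one modules in adjacent degrees. Over a group ring $\mathbb Z\Gamma$, an *elementary operation* replaces a basis element $e$ by $e+ae'$, where $e'$ is another basis element and $a\in\mathbb Z\Gamma$, or by $\pm ge$ with $g\in\Gamma$. An invertible matrix vanishes in $\operatorname{Wh}(\Gamma)$ exactly when it is stably a product of such operations.

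A *simple structure* on a $\mathbb Z\Gamma$-complex is a quasi-isomorphism to it from a based complex, taken up to equivalences of zero torsion. A quasi-isomorphism between complexes with simple structures has a torsion, and is called *simple* if this vanishes. An acyclic complex of zero torsion is *simply acyclic*. We use the following standard facts [Co], [M2].

**(W1)** Torsion is homotopy invariant and additive under composition. Structures on the quotients of a finite filtration determine a structure on the whole complex, and the torsion of a filtered equivalence is the sum of its torsions on the quotients. In particular, in a map of short exact sequences with compatible structures, if two of the maps are simple equivalences, so is the third.

**(W2)** For a finite CW pair with a $\Gamma$-covering, cellular chains give the singular complex a natural structure, compatible with triples. For compact smooth manifolds, smooth triangulations and handle decompositions all give the same structure.

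**(W3)** If an inclusion of finite CW complexes $L\subset K$ is a homotopy equivalence of zero torsion, then $K$ can be changed into $L$ by elementary expansions and collapses relative to $L$. Homeomorphisms of finite CW complexes have zero torsion [Ch].

## 2. The element $\theta(f)$

Let $p\colon E\to B$ be the fibration associated to $f$, and let $\lambda\colon M\to E$ be the canonical homotopy equivalence. Put $\Lambda=\mathbb Z\pi$. For a space $Y$ over $E$, let $C(Y)$ be the singular $\Lambda$-complex of the pull-back to $Y$ of the universal cover.

We recall the basic properties of fibrations [Wh, I.7]. Transport along a path from $x$ to $y$ is a homotopy equivalence of fibres $F_x\to F_y$, together with a homotopy between the two maps of $F_x$ to $E$. It therefore induces an equivalence $C(F_x)\to C(F_y)$. Up to chain homotopy, this depends only on the homotopy class of the path and respects concatenation. The pull-back $E_K$ to a contractible complex $K$ has a *trivialization*, meaning a fibre homotopy equivalence $F\times K\to E_K$ that is a transport on every fibre.

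Choose a finite CW model $Z\to F=F_b$. It gives $C(F)$ a structure $\zeta$. Taking the torsion of transport around loops defines a homomorphism
$$\theta(f)\colon\pi_1(B,b)\to\operatorname{Wh}(\pi),$$
that is, a class in $H^1(B;\operatorname{Wh}(\pi))$. The torsion of a self-equivalence is unchanged by conjugation, so $\theta(f)$ is independent of $\zeta$ and $b$.

**Proposition 2.1.** *The element $\theta(f)$ is a homotopy invariant and vanishes for smooth fibre bundles.*

*Proof.* A homotopy of $f$ gives a fibre homotopy equivalence of the associated fibrations. It commutes with transport and with $\lambda$ up to homotopy, which proves invariance. If $f$ is a bundle, then $\lambda$ is a fibre homotopy equivalence, so we may take $E=M$. Transports can then be chosen to be diffeomorphisms, and these are simple. ∎

## 3. The element $\tau(f)$

Suppose $\theta(f)=0$. Transporting $\zeta$ gives every $C(F_x)$ a structure, and all transports are simple. We assemble these structures over the cells of $B$.

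### 3.1. A simple structure on the total space

Let $(K,L)$ be a finite CW pair with a map to $B$. Filter $C(E_K,E_L)$ by the relative skeleta of $(K,L)$, and choose a point $x_e$ in each open cell $e$ of $K-L$. The $q$-skeleton with the points of its $q$-cells removed deformation retracts onto the $(q-1)$-skeleton. By excision and trivialization, the $q$-th quotient of the filtration is therefore equivalent to
$$\bigoplus_{\dim e=q}C(E_e,E_{e-x_e})\simeq\bigoplus_{\dim e=q}C(F)\otimes_{\mathbb Z}C_*(e,e-x_e;\mathbb Z)\simeq\bigoplus_{\dim e=q}\Sigma^qC(F).\tag{3.1}$$
By (W1), $\zeta$ now determines a structure $\xi(K,L)$ on $C(E_K,E_L)$.

No characteristic map occurs in (3.1). The trivializations do not matter, because all transports are simple. To compare two choices of $x_e$, remove instead a closed ball in $e$ containing both.

**Lemma 3.1.**

(a) *The structures $\xi$ are compatible with triples. They are preserved by a cellular map of pairs over $B$ that matches the relative open cells bijectively and homeomorphically.*

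(b) *If $K$ is contractible, a trivialization carries the natural structure of $Z\times(K,L)$ to $\xi(K,L)$.*

(c) *Changing $\zeta$ by $w\in\operatorname{Wh}(\pi)$ changes $\xi(K,L)$ by $(\chi(K)-\chi(L))\,w$.*

(d) *The structure $\xi=\xi(B,\emptyset)$ on $C(E)$ is independent of the finite CW structure of $B$.*

*Proof.* Parts (a), (b) and (c) hold on each quotient (3.1), and so follow from (W1).

Let $K''\subset K'$ be an elementary expansion over $B$. By (a) we may compute $\xi(K',K'')$ on a disc relative to a hemisphere of its boundary. By (b) it is then represented by the cone of the identity of $C(Z)$, so it is simply acyclic.

Given two CW structures $B_0,B_1$ on $B$, let $K$ be the mapping cylinder of a cellular approximation to the identity. Map $K$ to $B$ by the identity on both ends. By (W3), $K$ can be changed into either $B_i$ by expansions and collapses relative to $B_i$. The map to $B$ extends over each expansion. Hence both $\xi(K,B_i)$ are simply acyclic, and both $\xi(B_i,\emptyset)$ equal the image of $\xi(K,\emptyset)$ under $E_K\to E$. ∎

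### 3.2. Definition and properties

The structures $\zeta$ given by two finite models of $F$ differ by an element from $\operatorname{Wh}(\pi F)$. By (c), either hypothesis of Theorem A makes $\xi$ independent of this choice. We define
$$\tau(f)=\tau\bigl(\lambda\colon C(M)\to(C(E),\xi)\bigr).$$
This is the invariant of [St]. There, a finite model of $E$ is glued from the products $Z\times(D^q,S^{q-1})$, and restricting the characteristic maps to open discs shows that this model induces $\xi$.

**Proposition 3.2.** *The element $\tau(f)$ is a homotopy invariant and vanishes for smooth fibre bundles.*

*Proof.* The equivalences (3.1) are natural under fibre homotopy equivalences. Invariance follows as in Proposition 2.1.

For a bundle, take $E=M$ and let $\zeta$ be the natural structure of the fibre. Filter $B$ by a handle decomposition, adding one handle at a time. Triangulate $B$ and $M$ smoothly so that the handles and their preimages are subcomplexes [Mu, §10]. The bundle is smoothly trivial over a handle $H$. The corresponding quotient of $C(M)$ is thus the complex of $F\times(H,\partial_-H)$, where $\partial_-H$ is the attaching region. On it, both $\xi$ and the natural structure are the product structure, by (a), (b) and (W2). Now apply (W1). ∎

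This proves Theorem A.

## 4. Base space $S^1$

### 4.1. Notation and a fibering criterion

Let $f$ be as in Theorem B, with lift $\hat f\colon X\to\mathbb R$. The space $X$ is homotopy equivalent to $F$, and its fundamental group is $G=\ker f_*$. For $Y\subset X$, let $\tilde Y$ be the preimage in the universal cover. We write $C(\tilde Y)$ for its ordinary singular complex, with the action of those deck transformations that map $\tilde Y$ into itself.

Choose $s\in\pi$ with $\hat f\circ s=\hat f-1$, and consider the rings
$$R=\mathbb ZG\ \subset\ S=\bigoplus_{k\ge0}Rs^k\ \subset\ \Lambda=\bigoplus_{k\in\mathbb Z}Rs^k .$$
We have $sS=Ss$ and $S/sS=R$. For a based $S$-complex $D$, put
$$\bar D=D/sD,\qquad \Lambda D=\Lambda\otimes_SD\supset D.$$
The subcomplex $s^{-m}D\subset\Lambda D$ is based by the elements $s^{-m}e$, where $e$ runs through the basis of $D$. In an elementary operation *over $S$* we require $a\in S$ and $g\in G$.

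Conditions (1) and (2) of Theorem B will both be reduced to the following criterion.

**Proposition 4.1.** *Suppose that $G$ is finitely presented. Suppose also that $C(M)$ is simply equivalent to $\Lambda T$ for a based $S$-complex $T$ with $\bar T$ simply acyclic. Then $f$ is homotopic to a smooth fibre bundle.*

The proof occupies the next three sections.

### 4.2. Splittings and handles

A *splitting* is a closed subset $A\subset X$ that is a codimension zero submanifold, lies between two sublevel sets of $\hat f$, and satisfies $sA\subset\operatorname{int}A$. Its boundary $N$ embeds in $M$ as a cooriented hypersurface dual to $f$. By the Pontryagin–Thom construction, every such hypersurface arises in this way.

Cutting $M$ along $N$ gives the compact cobordism
$$W=A-\operatorname{int}(sA),\qquad\partial_0W=sN,\qquad\partial_1W=N.$$
If $W$ is a product, then $M$ fibres over $S^1$ with fibre $N$, and the projection is homotopic to $f$.

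Call $A$ *good* if $N$ is connected and $\pi_1N\to G$ is an isomorphism. The space $X$ is a chain of copies of $W$. For a good splitting, van Kampen's theorem therefore shows that $\pi_1W$ injects into $G$. Hence both ends of $W$ induce isomorphisms onto $\pi_1W=G$.

The next lemma is classical [BL], [F1], [Ca].

**Lemma 4.2.** *If $G$ is finitely presented, there is a good splitting.*

*Proof.* Suppose an embedded disc in $M$ meets $N$ exactly in its boundary, and from one side. Ambient surgery along the disc gives another hypersurface dual to $f$.

Consider an embedded arc that meets $N$ from the positive side at both ends and whose interior has intersection number zero with $N$. If the interior meets $N$, two consecutive crossings have opposite signs. Surgery along the subarc between them removes both. After removing all crossings, do surgery along the arc itself, so that a parallel copy lies in $N$. These surgeries do not disconnect any component or reduce the image of its fundamental group.

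Since $f_*$ is onto, any two components of $N$ are joined by such an arc. Every element of $G$ is represented by such an arc with nearby ends. We can thus make $N$ connected and $\pi_1N\to G$ onto.

The kernel is now normally generated by finitely many elements, because $G$ is finitely presented. Represent one of them by a circle in $N$ bounding an embedded disc in $M$ transverse to $N$. Do surgery along innermost subdiscs, ending with the disc itself. Since $\dim N\ge5$, each step keeps $N$ connected and divides $\pi_1N$ by the normal closure of an element of the kernel. The last step kills the chosen element. Repeat for the other generators. ∎

For a good splitting we use three facts from the proof of the $s$-cobordism theorem [Ke], [M1], [Wa].

**(H1)** If $1\le r\le n-4$ and $H_i(\tilde W,\partial_0\tilde W)=0$ for $i\le r$, then $W$ has a handle decomposition on $\partial_0W$ with indices in $[r+1,n-2]$. The hypothesis is automatic for $r=1$.

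**(H2)** Within the indices $[2,n-2]$, inserting a cancelling pair adds an elementary summand to the handle complex. Handle slides realize all elementary operations on its bases.

**(H3)** (Whitney trick, [M1, Theorem 6.6].) Consider two transverse closed submanifolds of complementary dimensions, both at least $2$, in a manifold $V$ of dimension at least $5$. If one has codimension $2$, assume that its complement is $\pi_1$-injective in $V$. Then an isotopy removes any two intersection points of opposite sign whose Whitney circle is null-homotopic, and creates no new ones.

**Lemma 4.3.** *Let $A$ be good, and let $\psi\colon Q\to C(\tilde A,s\tilde A)$ be a quasi-isomorphism from a based $R$-complex concentrated in degrees $[2,n-2]$. Let $e\in Q_j$ be a basis element and a cycle, and assume $H_i(Q)=0$ for $i\le j-2$. Then there is a good splitting $A'$ with $sA\subset sA'\subset A$ such that $sA'$ arises from $sA$ by attaching one $j$-handle, with a lifted core representing $[\psi(e)]$.*

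*Proof.* By (H1), decompose $W$ into handles of indices between $\max(2,j-1)$ and $n-2$. Let $C$ be the handle complex. The map $\psi$ gives a chain homotopy equivalence $Q\to C$. Let $z$ be the image of $e$.

We first arrange that a single handle is a cycle homologous to $z$. If $j\le n-3$, insert a cancelling pair of indices $j,j+1$. Its $j$-handle $u$ is a boundary, and slides replace it by $u+z$.

If $j=n-2$, a homotopy inverse $C\to Q$ sends $z$ exactly to $e$, because $Q_{j+1}=0$. There is therefore a linear form $\ell\colon C_j\to R$ with $\ell(z)=1$. Insert a cancelling pair of indices $j-1,j$, with $j$-handle $u$. On $C_j\oplus Ru$, apply first the automorphism $u\mapsto u+z$ fixing $C_j$, and then the automorphism $x\mapsto x-\ell(x)u$ for $x\in C_j$, fixing $u$. Both are products of elementary matrices, and their composite sends $u$ to $z$. So slides make $z$ a handle.

Next we attach this handle directly to $\partial_0W$. For $j=2$ there is nothing to do. For $j\ge3$, let $V$ be the level just above the $(j-1)$-handles; it has fundamental group $G$. The attaching sphere of our handle has intersection number zero in $R$ with each belt sphere in $V$. All these spheres are simply connected, so the intersection points pair off as in (H3).

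Codimension two occurs in two cases. For $j=3$, the complement in $V$ of the belt spheres is the complement of some circles in $\partial_0W$. For $j=n-2$, the complement of all attaching spheres of $j$-handles is the complement of some circles in $\partial_1W$. In both cases the complement has fundamental group $G$, so (H3) applies. Our attaching sphere can thus be moved off the belt spheres, and our handle can be attached first.

Write $W=W_1\cup_{N_1}W_2$, where $W_1$ is a collar together with this handle. Put $A'=A\cup s^{-1}W_1$. It remains to check that $N_1$, which is connected, has fundamental group $G$. All indices lie in $[2,n-2]$, so $\pi_1\partial_0W\to\pi_1W_1$ and $\pi_1\partial_1W\to\pi_1W_2$ are onto. Their composites with the maps to $G$ are isomorphisms, so $\pi_1W_1=\pi_1W_2=G$. If $j\le n-3$, then $W_1$ arises from $N_1$ by a handle of index at least $3$. If $j=n-2$, then $W_2$ arises from $N_1$ by handles of index at least $n-3\ge3$. In either case $\pi_1N_1=G$. ∎

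### 4.3. Polynomial models

The complex $C(\tilde A)$ is an $S$-complex. Its reduction modulo $s$ is $C(\tilde A,s\tilde A)$, which carries the natural structure of $(W,\partial_0W)$.

**Definition.** A *model* of a splitting $A$ is a based $S$-complex $D$ with an $S$-linear chain map $\varphi\colon D\to C(\tilde A)$ whose reduction $\bar\varphi\colon\bar D\to C(\tilde A,s\tilde A)$ is a simple equivalence.

We do not require $\varphi$ itself to be an equivalence. A model remains a model after elementary operations over $S$, and after adding or removing elementary summands.

**Lemma 4.4 (Exchange).** *Let $D$ be a model of a good splitting $A$, concentrated in degrees $[2,n-2]$. Let $e\in D_j$ be a basis element with $\partial e\in sD$, and assume $H_i(\bar D)=0$ for $i\le j-2$. Then the complex $D'\subset\Lambda D$ obtained by replacing $e$ with $s^{-1}e$ is a model of a good splitting.*

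*Proof.* Apply Lemma 4.3 to $\bar\varphi$ and the image of $e$ in $\bar D$. We obtain $A'$ and a chain $c\in C_j(s\tilde A')$ representing the core of the handle, with
$$\varphi(e)=c+y+\partial v,\qquad y\in C_j(s\tilde A),\quad v\in C_{j+1}(\tilde A).$$
Define an $S$-linear map $\eta$ of degree one by sending $e$ to $v$ and all other basis elements to zero. Replace $\varphi$ by $\varphi-\partial\eta-\eta\partial$. Now $\varphi(e)=c+y$ lies in $C(s\tilde A')$, so the $\Lambda$-linear extension of $\varphi$ maps $D'$ into $C(\tilde A')$.

Thus $\varphi$ respects the filtrations
$$sD\subset sD'\subset D\subset D'\qquad\text{and}\qquad sA\subset sA'\subset A\subset A'.$$
The quotient $sD'/sD$ is free over $R$ on $e$, which is sent to the core of the handle. So $\varphi$ is a simple equivalence on $sD'/sD$. Translating by $s^{-1}$, it is one on $D'/D$ as well. It is a simple equivalence on $D/sD$ by hypothesis. By (W1), it is therefore one on $D/sD'$, and then on $D'/sD'$. ∎

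To find a first model we use Whitehead's folding argument.

**Lemma 4.5.** *Let $D$ be a based complex over any ring, vanishing below degree $k$, with $H_k(D)=0$. After adding an elementary complex in degrees $k+1,k+2$ and performing elementary operations, $D$ is the sum of an elementary complex and a based complex vanishing below degree $k+1$.*

*Proof.* Choose a section $\sigma\colon D_k\to D_{k+1}$ of $\partial$. Add the identity map of a copy of $D_k$, in degrees $k+2,k+1$. Replace each new basis element $u$ of degree $k+1$ by $u+\sigma u$. These elements map bijectively to the basis of $D_k$. From each old basis element of $D_{k+1}$, subtract the combination of them that has the same boundary. The resulting elements form a basis of the cycles, which gives the decomposition. ∎

**Lemma 4.6.** *Under the hypotheses of Proposition 4.1, every good splitting has a model $D$ in degrees $[2,n-2]$ such that elementary operations over $\Lambda$ make $\Lambda D$ elementary.*

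*Proof.* Triangulate $M$ smoothly with $N$ as a subcomplex. The simplicial chains $\Delta$ of $\tilde A$ form a based $S$-complex. Its basis consists of one lift of each simplex of $W$ not in $\partial_0W$. It is a model of $A$, and $\Lambda\Delta$ represents the natural structure of $C(M)$.

Choose a simple equivalence $\Lambda\Delta\to\Lambda T$. Since $\Delta$ is finitely generated, it is mapped into $s^{-m}T$ for large $m$. Replace $T$ by $s^{-m}T$; its reduction is still simply acyclic. Let $D$ be the desuspended mapping cone of $\Delta\to T$. There is a based exact sequence
$$0\to\Sigma^{-1}T\to D\to\Delta\to0.$$
Hence $D\to\Delta\to C(\tilde A)$ is a model, and $\Lambda D$ is simply acyclic.

By (H1), $\bar D$ is homotopy equivalent to a based complex in degrees $[2,n-2]$. Suppose the lowest degree $k$ of $D$ is less than $2$. The module $H=H_k(D)$ is finitely generated, and is killed by a power of $s$ because $\Lambda D$ is acyclic. Also $H/sH=H_k(\bar D)=0$. Thus $H=0$, and Lemma 4.5 lets us remove degree $k$. In this way we remove all degrees below $2$. The same argument for $\operatorname{Hom}_S(D,S)$ removes all degrees above $n-2$, and adds generators only in degrees at least $n-3$. The complex $\Lambda D$ stays simply acyclic.

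Finally, apply Lemma 4.5 over $\Lambda$ for $k=2,\dots,n-4$, each time to the summand that remains. We are left with an invertible matrix in degrees $n-2,n-3$ that vanishes in $\operatorname{Wh}(\pi)$. After stabilization, elementary operations make it the identity. All the elementary complexes added in this paragraph lie in degrees $[2,n-2]$, and we add them to $D$ over $S$. ∎

### 4.4. Proof of the fibering criterion

For a basis of a free $\Lambda$-module, call two operations *admissible*: an elementary operation over $S$, and the replacement of one basis element $e$ by $s^{-1}e$. Neither shrinks the $S$-span of the basis.

**Lemma 4.7.** *If a basis $b'$ arises from $b$ by elementary operations over $\Lambda$, then for all large $m$ the basis $s^{-m}b'$ arises from $b$ by admissible operations.*

*Proof.* Multiplying all bases by a power of $s$ preserves admissibility. The conclusion is therefore transitive, and it suffices to treat one operation.

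For $e\mapsto\pm ge$, write $s^{-m}g=g's^{-m'}$ with $g'\in G$; then $m'\ge0$ for large $m$, and the claim is clear. For $e\mapsto e+ae'$, take $m$ so large that $as^m\in S$. Replace $e'$ by $s^{-m}e'$, and add $(as^m)(s^{-m}e')$ to $e$. Then multiply every basis element other than $s^{-m}e'$ by $s^{-m}$. ∎

*Proof of Proposition 4.1.* Take a good splitting and a model $D$ from Lemmas 4.2 and 4.6. Let $P\subset\Lambda D$ be the $S$-span of the bases in which $\Lambda D$ is elementary. It is an elementary $S$-complex. Choose $m$ large enough for Lemma 4.7 in every degree.

For $j=2,3,\dots,n-2$ in turn, change the basis of $D_j$ into that of $s^{-m}P_j$ by admissible operations. While we work in degree $j$, we have
$$D_i=s^{-m}P_i\quad(i<j),\qquad D_j\subset s^{-m}P_j .$$
The inclusion holds because the span only grows and ends as $s^{-m}P_j$. It follows that $\partial D_j\subset D_{j-1}$ at every step. The inclusion $\partial D_{j+1}\subset D_j$ also persists, so $D$ remains a complex. In particular, whenever $e$ is replaced by $s^{-1}e$, we have $\partial e\in sD$. Moreover $H_i(\bar D)=0$ for $i\le j-2$, since $D$ agrees with an elementary complex below degree $j$.

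By Lemma 4.4, $D$ is a model of some good splitting after every step. At the end $D=s^{-m}P$ is elementary. For the last splitting, $C(\tilde W,\partial_0\tilde W)$ is therefore simply acyclic. Both ends of $W$ induce isomorphisms on fundamental groups, so by duality $W$ is an $h$-cobordism, and its torsion is zero. Since $n\ge6$, the $s$-cobordism theorem [Ke] shows that $W$ is a product. ∎

### 4.5. The main theorem

We recall the definitions behind condition (2) from [F1]. The element $c(f)$ is, up to sign, the class of the module $H_*(\tilde X,\tilde A)$ with its nilpotent endomorphism $s$, for a suitable splitting. When $c(f)=0$, the element $\tau_{\mathrm F}(f)$ is defined using a splitting whose $W$ is an $h$-cobordism. It is the class of the torsion of $W$ in $\operatorname{Wh}(G)/(1-\alpha)\operatorname{Wh}(G)$, where $\alpha$ is conjugation by $s$. Condition (2) presupposes that these elements are well defined. The equivalence of (1) and (3) makes no use of this.

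*Proof of Theorem B.* Assume (3). Then (1) follows from Theorem A. A fibre gives a splitting with $W$ a product and $H_*(\tilde X,\tilde A)=0$, so (2) holds too.

Under either (1) or (2), the group $G$ is finitely presented. It remains to find the complex $T$ of Proposition 4.1.

Assume (1). Let $h\colon Z\to Z$ be a cellular map representing transport around $S^1$ in the negative direction. Give $S^1$ one vertex and one edge. A trivialization over the edge gives a map over $S^1$ from the mapping torus of $h$ to $E$. It induces the equivalences (3.1), so the cellular chains of the mapping torus represent $\xi$. Since $\tau(f)=0$, they are simply equivalent to $C(M)$.

The infinite cyclic cover of the mapping torus is a mapping telescope. Let $T$ be the cellular complex of the part of its universal cover lying over $(-\infty,0]$. This is a based $S$-complex, and $\Lambda T$ is the complex of the mapping torus. The reduction $\bar T$ is the complex of the mapping cylinder of $h$ relative to its target. This is the cone of an identity map, so it is simply acyclic. Proposition 4.1 gives (3).

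Assume (2). Take a splitting whose $W$ is an $h$-cobordism with torsion $w-\alpha w$, and let $\Delta$ be the simplicial $S$-complex of $\tilde A$. Choose a two-term based $R$-complex $U$, given by an invertible matrix, with torsion $\alpha w-w$. Put
$$T=\Delta\oplus(S\otimes_RU).$$
Then $\bar T$ is simply acyclic. Since $\alpha$ becomes inner in $\pi$, the complex $\Lambda\otimes_RU$ is simply acyclic as well. Hence $\Lambda T$ is simply equivalent to $C(M)$, and Proposition 4.1 again gives (3). ∎
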